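\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=black,urlcolor=black]{hyperref}

\newcommand\step[1]{\medskip\noindent\textbullet~\emph{\textbf{#1.}}~}
\def\pa{\partial}
\def\bp{\bar\partial}
\def\bfs{\boldsymbol}
\def\wh{\widehat}
\def\E{\mathbf{E}}
\def\H{\mathbb{H}}
\def\R{\mathbb{R}}
\def\FF{\mathcal{F}}
\def\II{\mathcal{I}}
\def\LL{\mathcal{L}}
\def\OO{\mathcal{O}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem*{eg}{Example}
\theoremstyle{remark}
\newtheorem{rem}{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Ward's equations in a multiply connected domain]{A short proof of Ward's equations of Eguchi--Ooguri type in a multiply connected domain}
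\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Ward's equations of Eguchi--Ooguri type, stated by Alberts, Byun and Kang for the Gaussian free field in a half-plane with horizontal slits. One formula, proved by the maximum principle, gives the variation of both the mean and the covariance. Wick's formula turns it into Ward's equation for the whole OPE family, and the generalized Eguchi--Ooguri equation follows by taking residues. We also correct the statement: for central charge $c<1$ the mean has to include the winding of the boundary around the slits. We compute the extra term that appears if the winding is left out.
\end{abstract}

\maketitle

\section{Introduction and Main results}

By a classical formula of Hadamard, developed further by Schiffer \cite{Sc46}, the first variation of a Green's function is quadratic in its derivatives. In field theory this quadratic expression is a stress tensor \cite{GS20}, and Ward's equations extend the formula to all correlation functions of the Gaussian free field (GFF). In a simply connected domain the variation amounts to a change of coordinates \cite{KM13}. In other geometries it also moves the moduli, and a derivative in the moduli enters the equations. Eguchi and Ooguri \cite{EO87} found this term on the torus. Proofs based on elliptic functions were given in \cite{KM17} for the torus and in \cite{BKT23} for the annulus.

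Alberts, Byun and Kang \cite[Theorem 1.1]{ABK} formulated the equations for any finite connectivity. Their argument begins with a contour form of Ward's equation, derived from the Ward identities of \cite{KM13,KM21}. The integral over the inner boundary is then converted into a derivative in the moduli, one class of fields at a time, first without and then with a general background charge. This step uses Hadamard's formula for Loewner chains, the equation of motion of the slits, and theta functions on the Schottky double. We know of no other proof.

In this paper we reverse the order. The differential form of Ward's equation is proved first, from one identity between harmonic functions and one computation with a Gaussian exponential. The contour identities are then read off from its poles. The tools are Green's identity, the maximum principle, Wick's formula and the residue theorem. No result of \cite{ABK} and no earlier Ward identity is used, and differentiability in the moduli is proved along the way.

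One correction to the statement cannot be avoided. In \cite{ABK} the mean of the field is meant to have only the singularities prescribed by the background charge, and it is given by the closed formula \cite[(1.5)]{ABK}. If $c<1$ and the domain has a slit, that formula has further singularities at the ends of the slits, and the Eguchi--Ooguri equation is false for it. Theorem~\ref{Thm_Ward} proves all four identities of \cite[Theorem 1.1]{ABK}, in full generality, for the mean without these singularities. Proposition~\ref{Prop_defect} determines exactly what holds for the closed formula. The two means coincide if $c=1$ or if there are no slits.

Several of the ideas are borrowed. Izyurov and Kyt\"ol\"a \cite{IK13} reduce couplings of SLE with the GFF to identities for the mean and the covariance, which they check through Hadamard's formula and properties of harmonic functions. A related boundary value argument in the annulus appears in \cite{HLW26}. Boundary values given by the winding are familiar from \cite{Du09,IK13}. Continuation from a real pole of the vector field is already used in \cite{ABK}, and normal ordering with respect to a fixed kernel is a textbook device \cite[Chapter 2]{Po98}. For Ward identities obtained by differentiating amplitudes in Liouville theory, see \cite{WX26}.

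\subsection{Basic setup}\label{Subsection_setup}

We use the formalism of \cite{KM13} and the notation of \cite{ABK}. Let $D=\H_g$ be the upper half-plane with $g$ disjoint horizontal slits $S_k=[z_k^l,z_k^r]$ removed. We call the $2g$ endpoints \emph{tips}. Let $G$ be the Dirichlet Green's function of $D$, with singularity $-\log|z-w|$. The GFF $\Phi$ is centered with covariance $2G$, and $J=\pa\Phi$.

Fix $b\in\R$, so that the central charge is $c=1-12b^2$. Fix also a background charge $\bfs\beta=\sum\beta_k\cdot q_k$ with $\beta_k\in\R$, $q_k\in\R\cup\{\infty\}$ and
\begin{equation}\label{NC}
\sum\beta_k=b(2-2g).
\end{equation}
In all later sums only the finite points $q_k$ occur. For $a\in\R$ put
\begin{align*}
\theta(z)&=c_0+2\sum_k\beta_k\arg(z-q_k)+a\sum_{e\text{ a tip}}\arg\big((z-e)(z-\bar e)\big),\\
\omega_k(z)&=\arg\big((z-z_k^l)(z-z_k^r)\big).
\end{align*}
The function $f=\theta-a\omega_k-c_k$ has a harmonic branch in a full neighborhood of $S_k$. The real constants $c_0,\dots,c_g$ are arbitrary. They and the branches are kept fixed when the slits and the $q_k$ move. Let $\eta$ be the bounded harmonic function in $D$ that vanishes on $\R$ and equals $f$ on the slits, and define
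\begin{equation}\label{mean}
\varphi^a_{\bfs\beta}=\theta-\eta .
\end{equation}
This function is harmonic in $D$, multivalued if $a\ne0$, and constant between the points $q_k$ on $\R$. On $S_k$ it equals $a\omega_k+c_k$. We set
\[
\Phi_{\bfs\beta}=\Phi+\varphi_{\bfs\beta},\qquad \varphi_{\bfs\beta}=\varphi^b_{\bfs\beta},
\]
in the identity chart. Under a change of chart $\psi$ the field becomes $\Phi_{\bfs\beta}\circ\psi-2b\arg\psi'$. We check in Subsection~\ref{Subsection_background} that $\varphi^b_{\bfs\beta}$ has background charge exactly $\bfs\beta$, and that $\varphi^0_{\bfs\beta}$ is the closed formula of \cite{ABK}. With $\odot$ denoting Wick's product, the stress tensor is
\[
A_{\bfs\beta}=-\tfrac12J\odot J+(ib\pa-j_{\bfs\beta})J,\qquad j_{\bfs\beta}=\pa\varphi_{\bfs\beta}.
\]

The family $\FF_{\bfs\beta}$ is generated, under linear combinations and operator product expansion (OPE), by $1$, by $\Phi_{\bfs\beta}$ and its derivatives, and by the OPE exponentials recalled in Subsection~\ref{Subsection_OPE}. The nodes of a tensor product $X$ of such fields lie in $D\cup\R$ and differ from the $q_k$. For multivalued fields we fix a branch.

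If $\psi_t$ is the flow of a holomorphic vector field $v$, the Lie derivative $\LL_vX$ is the derivative at $t=0$ of $X$ evaluated in the chart $\psi_{-t}$. Its linear and antilinear parts in $v$ are $\LL_v^+$ and $\LL_v^-$. We write
\[
v^\sharp(z)=\overline{v(\bar z)},\qquad \wh\LL_v=\LL_v^++\LL_{v^\sharp}^- .
\]
Thus $\wh\LL_v$ is the complex-linear extension of $\LL_v$ from the vector fields with $v=v^\sharp$, which is also its meaning at a real node. Since transformation laws involve finitely many derivatives of the transition map,
\begin{equation}\label{jets}
\wh\LL_v\,\E X=\sum_{x,n}C_{x,n}\,v^{(n)}(x).
\end{equation}
Here the sum is finite, $x$ runs over the nodes and their mirror images, and the $C_{x,n}$ do not depend on $v$.

\subsection{Main results}

Let $v_\zeta$ be the Loewner vector field of $D$ with pole at $\zeta$, see Subsection~\ref{Subsection_Loewner}. It satisfies $v_\zeta^\sharp=v_{\bar\zeta}$. Put
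\[
\nabla_{\H_g}=\sum_{e\text{ a tip}}\big(v_\zeta(e)\pa_e+v_\zeta(\bar e)\bp_e\big),\qquad
\nabla_{\H_g,\bfs q}=\nabla_{\H_g}+\sum_kv_\zeta(q_k)\pa_{q_k}.
\]
For real $\zeta$ these operators move the tips, respectively the tips and the $q_k$, with velocity $v_\zeta$. Let $\Gamma$ be a union of small clockwise loops, one around each slit, and define the \emph{slit integral}
\begin{equation}\label{slit integral}
\II_\zeta(X)=\frac1{2\pi i}\int_\Gamma\Big(v_\zeta(\xi)\,\E A_{\bfs\beta}(\xi)X\,d\xi-v_\zeta(\bar\xi)\,\E\bar A_{\bfs\beta}(\xi)X\,d\bar\xi\Big).
\end{equation}

\begin{thm}[\textbf{Ward's equations of Eguchi--Ooguri type}]\label{Thm_Ward}
Let $X$ be a tensor product of fields in $\FF_{\bfs\beta}$, and let $\zeta\in D\cup\R$ differ from its nodes and from the $q_k$. In the identity chart of $\H_g$,
\begin{gather}
2\,\E A_{\bfs\beta}(\zeta)X=\big(\LL^+_{v_\zeta}+\LL^-_{v_{\bar\zeta}}\big)\E X-\II_\zeta(X)+\frac1{2\pi i}\sum_k\oint_{(q_k)}v_\zeta(\xi)\,\E A_{\bfs\beta}(\xi)X\,d\xi,\label{contour}\\
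\II_\zeta(X)+\nabla_{\H_g}\E X=0,\label{EO}\\
\frac1{2\pi i}\sum_k\oint_{(q_k)}v_\zeta(\xi)\,\E A_{\bfs\beta}(\xi)X\,d\xi=\sum_kv_\zeta(q_k)\,\pa_{q_k}\E X,\label{residue}\\
2\,\E A_{\bfs\beta}(\zeta)X=\big(\LL^+_{v_\zeta}+\LL^-_{v_{\bar\zeta}}\big)\E X+\nabla_{\H_g,\bfs q}\,\E X.\label{Ward}
\end{gather}
The Lie derivatives act only on the nodes of $X$.
\end{thm}

\begin{rem}[The slit integral]
Along the sides of a slit $\bar A_{\bfs\beta}=A_{\bfs\beta}$ and $d\bar\xi=d\xi$. Accordingly, the integrand of \eqref{slit integral} is written in \cite{ABK} as $(v_\zeta(\xi)-v_\zeta(\bar\xi))\,\E A_{\bfs\beta}(\xi)X\,d\xi$. The stress tensor is not integrable at the tips, so the loops cannot be collapsed onto the slits, and the two terms must be kept apart as in \eqref{slit integral}. This is also how the integral is evaluated in the proof of \cite[Lemma 4.3]{ABK}.
\end{rem}

To describe the effect of omitting the winding, set
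\begin{equation}\label{defect}
d_\zeta(z)=ib\,\big(4\pa_\zeta^2G(\zeta,z)-v_\zeta'(z)+v_\zeta'(\bar z)\big).
\end{equation}
Let $\mathcal D_\zeta X$ be the derivative at $\epsilon=0$ of $\E X$ when $\Phi_{\bfs\beta}$ is replaced by $\Phi_{\bfs\beta}+\epsilon d_\zeta$.

\begin{prop}[\textbf{The mean without winding}]\label{Prop_defect}
Define $\Phi_{\bfs\beta}$, $A_{\bfs\beta}$ and $\FF_{\bfs\beta}$ with the mean $\varphi^0_{\bfs\beta}$ in place of $\varphi^b_{\bfs\beta}$. Then \eqref{contour} and \eqref{residue} hold as written, and \eqref{EO} and \eqref{Ward} hold with $\nabla_{\H_g}\E X$ replaced by $\nabla_{\H_g}\E X+\mathcal D_\zeta X$.

If $b=0$ or $g=0$, the extra term vanishes. Otherwise, for every $z\in D$, the uncorrected equations \eqref{EO} and \eqref{Ward} fail for $X=\Phi_{\bfs\beta}(z)$ at all $\zeta$ outside a discrete set.
\end{prop}

\begin{rem}
The identity $d_\zeta=0$ is asserted in \cite[Lemma 4.5]{ABK}. The proof there overlooks the poles of $\pa_\zeta^2G\,d\zeta$ at the tips.
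\end{rem}

\section{Green's functions and Loewner vector field}

\subsection{Reflection and the Loewner vector field}\label{Subsection_Loewner}

Let $\wh D$ be the Riemann sphere with the slits and their mirror images removed. Harmonic functions that vanish on $\R$ are extended to $\wh D$ by $u(\bar z)=-u(z)$. For the half-plane,
\begin{equation}\label{GH}
G_\H(\zeta,z)=\log\Big|\frac{\zeta-\bar z}{\zeta-z}\Big|,\qquad 4\pa_\zeta G_\H(\zeta,z)=\frac2{\zeta-\bar z}-\frac2{\zeta-z}.
\end{equation}
The difference $G-G_\H$ is harmonic in each variable on $\wh D\times\wh D$. Near $S_k$ we use the boundary chart
\begin{equation}\label{chart}
z=\sigma(s)=\frac{z_k^l+z_k^r}2+\frac{z_k^r-z_k^l}2\cos s,\qquad \sigma'(s)^2=-(z-z_k^l)(z-z_k^r),
\end{equation}
with $\im s\ge0$ small. Real $s$ correspond to the slit, and the simple zeros of $\sigma'$ correspond to the tips. A harmonic function that is constant on $S_k$ extends by reflection across the real $s$-axis.

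The excursion reflected Green's function $G^{ER}$ has the same singularity as $G$, vanishes on $\R$, and is constant with zero flux on each slit. It differs from $G$ by a symmetric bilinear form in the harmonic measures of the slits. The Loewner vector field (see \cite{BF08,ABK}) is
\[
v_\zeta(z)=\frac2{\zeta-z}+\rho_\zeta(z),\qquad \rho_\zeta(z)=-4\int_\infty^z\pa_w\pa_\zeta(G^{ER}-G_\H)(\zeta,w)\,dw .
\]
The flux condition makes the integral single-valued. So $\rho_\zeta(z)$ is holomorphic on $\wh D\times\wh D$, and it vanishes when either variable is $\infty$. Moreover,
\begin{equation}\label{v ER}
v_\zeta(z)-v_\zeta(\bar z)=-4\pa_\zeta G^{ER}(\zeta,z),
\end{equation}
because the two sides have the same gradient in $z$ and vanish on $\R$. In particular, for real $\zeta$ the field $v_\zeta$ is real on $\R$ and has constant imaginary part on each slit. By reflection, $v_\zeta\circ\sigma$ is holomorphic across the real $s$-axis. The coefficients $v_\zeta(e)$ and $v_\zeta(\bar e)$ of $\nabla_{\H_g}$ are therefore well defined. They are holomorphic in $\zeta\in\wh D$ and vanish at $\zeta=\infty$.

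\subsection{Dependence on the moduli}

Let the slits depend smoothly on a parameter $\mu\in\R^n$. Near each slit of $D=D_0$, let $T_\mu$ be the affine map that sends its tips to the corresponding tips of $D_\mu$. It has positive slope and maps slit onto slit.

\begin{lem}\label{Lem_moduli}
Let $f_\mu$ be harmonic in a fixed neighborhood of the slits and smooth in $\mu$. Let $\eta_\mu$ be the bounded harmonic function in $D_\mu$ that vanishes on $\R$ and equals $f_\mu$ on the slits. Then $\eta_\mu$ is differentiable at $\mu=0$, locally uniformly in $\wh D$. The derivative of $(f_\mu-\eta_\mu)\circ T_\mu$ at $\mu=0$ tends to zero at the slits.
\end{lem}

\begin{proof}
For $h$ harmonic near $\Gamma$ and $z\in D$ outside $\Gamma$, put
\[
Bh(z)=\frac1{2\pi}\int_\Gamma\big(G(\xi,z)\,\pa_nh(\xi)-h(\xi)\,\pa_nG(\xi,z)\big)\,|d\xi|,
\]
where the normal points towards the slits. Green's identity outside $\Gamma$ gives $B\eta_\mu=\eta_\mu$. Green's identity inside $\Gamma$, in the chart \eqref{chart}, gives $B\big((f_\mu-\eta_\mu)\circ T_\mu\big)=0$, since this function and $G(\cdot,z)$ both vanish on the slits. Adding the two,
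\[
\eta_\mu=B(f_\mu\circ T_\mu)+B(\eta_\mu-\eta_\mu\circ T_\mu).
\]
The $\eta_\mu$ are uniformly bounded by the maximum principle. Hence $\eta_\mu-\eta_\mu\circ T_\mu$ and its gradient are $O(|\mu|)$ near $\Gamma$, and so $\eta_\mu-\eta_0=O(|\mu|)$ outside $\Gamma$. As $\Gamma$ may be taken arbitrarily close to the slits, this bound holds locally uniformly in $\wh D$. Substituting it back, we obtain
\[
\eta_\mu=B\big(f_\mu\circ T_\mu+\eta_0-\eta_0\circ T_\mu\big)+O(|\mu|^2),
\]
and the first term is smooth in $\mu$. This proves differentiability.

The difference quotients of $(f_\mu-\eta_\mu)\circ T_\mu$ vanish on the slits and converge uniformly on $\Gamma$. By the maximum principle they converge uniformly in between, so their limit tends to zero at the slits.
\end{proof}

The lemma applies to the function $\eta$ in \eqref{mean}. It also applies to $G_\H-G$, with $f=G_\H(\cdot,w)$, and then the estimates are locally uniform in $w\in\wh D$. By harmonicity they pass to all derivatives in $z$ and $w$.

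\subsection{The variational formula}

Let $u$ be either $\varphi^a_{\bfs\beta}$ or $G(\cdot,w)$ with $w\in D$. In the second case put $a=0$ and $\theta=f=G_\H(\cdot,w)$. In both cases $u=\theta-\eta$, and near $S_k$
\begin{equation}\label{near slit}
u=a\omega_k+\mathrm{const}+U,\qquad U=f-\eta,\qquad U=0\text{ on }S_k .
\end{equation}
Fix a real $\zeta$ different from the $q_k$, and write $v=v_\zeta$. Move each tip, each $q_k$ and $w$ according to $x\mapsto x+tv(x)$. The slits stay horizontal, because $\im v$ is constant on each of them. Let $u_t$ be the resulting function and $\dot u$ its derivative at $t=0$. With $\psi_t$ the flow of $v$, put
\[
\delta u=\frac d{dt}\Big|_{t=0}\big(u_t\circ\psi_t-2a\arg\psi_t'\big)=\dot u+2\re\big(v\,\pa u+ia\,v'\big).
\]

\begin{prop}\label{Prop_variation}
We have
\begin{equation}\label{variation}
\delta u(z)=4ia\,\pa_\zeta^2G(\zeta,z)-4\,\pa u(\zeta)\,\pa_\zeta G(\zeta,z).
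\end{equation}
\end{prop}

\begin{proof}
The right side is harmonic in $\wh D\setminus\{\zeta\}$ and vanishes on $\R$ and on the slits. By the maximum principle it suffices to show that $\delta u$ has these properties and has the same singularity at $\zeta$.

\step{Harmonicity}
Up to a constant, $\theta$ is a combination of real and imaginary parts of functions $\log(z-x)$, where $x$ moves with velocity $v(x)$. Each of these functions contributes
\[
\frac{v(z)-v(x)}{z-x},
\]
which is single-valued and holomorphic in $\wh D\setminus\{\zeta\}$. By Lemma~\ref{Lem_moduli} the contribution of $\eta$ is harmonic there, and so is $\re(iav')$. On $\R$, away from $\zeta$ and the $q_k$, the function $u_t$ is locally independent of $z$ and $t$, and $\psi_t$ is real and increasing. Hence $\delta u=0$ on $\R\setminus\{\zeta\}$.

\step{The singularity at $\zeta$}
The singular part of $\delta u$ is
\[
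2\re\Big(\frac{2\,\pa u(\zeta)}{\zeta-z}+\frac{2ia}{(\zeta-z)^2}\Big).
\]
Since $u$ is constant along $\R$ near $\zeta$, the number $\pa u(\zeta)$ is purely imaginary. By \eqref{GH}, the last display is then the right side of \eqref{variation} with $G_\H$ in place of $G$.

\step{The values on a slit}
Near $S_k$ we have $T_t(z)=z+tV(z)$, where $V$ is affine with real slope and agrees with $v$ at the tips. With $W=v-V$,
\[
\delta u=\frac d{dt}\Big|_{t=0}u_t\circ T_t+2\re\big(W\pa u+ia\,W'\big).
\]
The function $\omega_k$ of the moved slit, composed with $T_t$, does not depend on $t$. So the first term tends to zero at $S_k$, by \eqref{near slit} and Lemma~\ref{Lem_moduli}.

For the second term, note that $W$ is real on $S_k$ and vanishes at the tips. Hence $Y=(W\circ\sigma)/\sigma'$ is holomorphic across the real $s$-axis and real on it. By \eqref{chart} and \eqref{near slit},
\[
W\pa u=Y\Big(\pa_s(U\circ\sigma)-ia\frac{\sigma''}{\sigma'}\Big),\qquad W'=Y'+Y\frac{\sigma''}{\sigma'}.
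\]
Therefore $W\pa u+iaW'=Y\,\pa_s(U\circ\sigma)+iaY'$. This is continuous up to the real $s$-axis. It is purely imaginary there, because $U\circ\sigma$ vanishes on that axis.
\end{proof}

\begin{eg}[The half-plane]
For $g=0$ we have $(v(z)-v(x))/(z-x)=2/((\zeta-z)(\zeta-x))$. Thus, for $u=G_\H(\cdot,w)$,
\[
\delta u(z)=\re\Big[\frac2{\zeta-z}\Big(\frac1{\zeta-\bar w}-\frac1{\zeta-w}\Big)\Big]=-4\,\pa_\zeta G_\H(\zeta,w)\,\pa_\zeta G_\H(\zeta,z),
\]
which is Hadamard's formula for the chordal Loewner flow.
\end{eg}

\section{Gaussian free fields in a multiply connected domain}

\subsection{A generating function for the OPE family}\label{Subsection_OPE}

By a \emph{source} we mean a finite complex linear combination $\ell$ of functionals
\[
h\mapsto\pa^i\bp^jh(z),\qquad h\mapsto\int_\gamma\pa h\,dz,
\]
where the path $\gamma$ lies in $D$ except possibly for its endpoints. The points $z$ and the endpoints of the paths are the nodes of $\ell$.

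We work in charts that are close to the identity and symmetric about $\R$. In such a chart $\Phi_{\bfs\beta}$ has a mean $m$ and a covariance $2G_\H+R$, where $R$ is harmonic in each variable, also on the diagonal. Define
\begin{equation}\label{N}
N(\ell)=\exp\Big(\ell(m)+\tfrac12(\ell\otimes\ell)(R)\Big)\,e^{\odot\ell(\Phi)} .
\end{equation}
The Wick exponential has expectation $1$, so $\E N(\ell)$ is the first factor.

The chiral parts $\Phi^\pm_{\bfs\beta}$ add up to $\Phi_{\bfs\beta}$, and the increments of $\Phi^+_{\bfs\beta}$ are path integrals of $\pa\Phi_{\bfs\beta}$. For a double divisor $\bfs\tau$ with $\sum(\tau_j^++\tau_j^-)=0$, there is therefore a source $\ell$ with
\[
\ell(\Phi_{\bfs\beta})=i\sum_j\big(\tau_j^+\Phi^+_{\bfs\beta}(z_j)-\tau_j^-\Phi^-_{\bfs\beta}(z_j)\big).
\]
The OPE exponential is $\OO_{\bfs\beta}\{\bfs\tau\}=e^{\ell(m)+\Sigma/2}\,e^{\odot\ell(\Phi)}$. Here $\Sigma$ is the finite part of the variance $(\ell\otimes\ell)(2G_\H+R)$, obtained by splitting the nodes in the given chart. For the equivalent definition by a series of OPE powers, see \cite[Proposition 5.3]{KM17} and \cite[Section 3.3]{ABK}.

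\begin{lem}\label{Lem_OPE}
Every tensor product of fields in $\FF_{\bfs\beta}$ is a finite sum of terms
\begin{equation}\label{normal form}
K\,\pa_{\epsilon_1}\cdots\pa_{\epsilon_n}N(\ell_0+\epsilon_1\ell_1+\dots+\epsilon_n\ell_n)\big|_{\epsilon=0}.
\end{equation}
The numbers $K$ and the sources $\ell_i$ are determined by the coordinates of the nodes and the paths. They do not depend on $m$ and $R$.
\end{lem}

\begin{proof}
We have $1=N(0)$ and $\ell(\Phi_{\bfs\beta})=\pa_\epsilon N(\epsilon\ell)|_{\epsilon=0}$. An OPE exponential equals $KN(\ell)$, because only the term $G_\H$ of the variance needs to be regularized. So the generators have the required form. By Wick's formula,
\[
N(\ell)N(\ell')=e^{2(\ell\otimes\ell')(G_\H)}\,N(\ell+\ell'),
\]
and hence this form is preserved by tensor products.

When a node of $\ell$ approaches a node of $\ell'$, all singular terms come from the scalar factors, which do not involve $m$ or $R$. The field $N(\ell+\ell')$ is real analytic in the nodes within correlations. Each of its Taylor coefficients is a finite sum of terms \eqref{normal form}, by the chain rule, since the derivative of a source in a node is again a source. Therefore the form is preserved by taking OPE coefficients.
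\end{proof}

\subsection{Background charge modification}\label{Subsection_background}

This subsection only identifies the two means, and is not used in the proofs.

In the identity chart, \cite[(1.5)]{ABK} gives the mean $-2\sum\beta_k\im G^+(q_k,z)$, where $2G^+$ is the holomorphic completion of $G$ in its first variable. By the Cauchy--Riemann equations, $\im G^+(q,z)$ equals, up to periods, $\pi$ times the harmonic measure of $(q,\infty)$ seen from $z$. So this mean is bounded and constant on each slit, and on $\R$ it is piecewise constant with the jumps of $2\sum\beta_k\arg(z-q_k)$. That is, it is $\varphi^0_{\bfs\beta}$ for suitable constants $c_k$.

A mean has charge $\beta$ at a boundary point if it behaves like $2\beta\arg s$ in a boundary chart $s$ centered there. In the chart \eqref{chart}, the mean $\varphi^a_{\bfs\beta}$ becomes
\[
\varphi^a_{\bfs\beta}\circ\sigma-2b\arg\sigma'=2(a-b)\arg\sigma'+\mathrm{const}+U\circ\sigma .
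\]
It therefore has charge $a-b$ at each tip. In the chart $-1/z$ we find the charge $2b-2ga-\sum_{q_k\neq\infty}\beta_k$ at infinity, which by \eqref{NC} equals $\bfs\beta(\infty)+2g(b-a)$. Thus for $g\ge1$ the background charge is $\bfs\beta$ precisely when $a=b$. The charges $-b$ that $\varphi^0_{\bfs\beta}$ carries at the tips sit at the zeros of $dz$ on the double; compare the divisor $-b\cdot(\omega)$ in \cite{KM17}.

\section{Ward's and Eguchi--Ooguri equations}

\subsection{Ward's equation}

\begin{proof}[Proof of \eqref{Ward}]
Let $\zeta$ first be real. Move the tips and the $q_k$ as in Proposition~\ref{Prop_variation}, and evaluate $X$ in the chart $\psi_{-t}$. Call the resulting correlation function $\E_tX$. It is computed from
\[
m_t=\varphi_{\bfs\beta,t}\circ\psi_t-2b\arg\psi_t',\qquad R_t(z,w)=2G_t(\psi_t(z),\psi_t(w))-2G_\H(z,w).
\]
By Lemma~\ref{Lem_moduli} and the chain rule, the right side of \eqref{Ward} is $\frac d{dt}\E_tX$ at $t=0$. The numbers $K$ and the sources in Lemma~\ref{Lem_OPE} do not depend on $t$, so it suffices to treat $X=N(\ell)$.

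Put $P_\zeta(z)=\E J(\zeta)\Phi(z)=2\pa_\zeta G(\zeta,z)$. The two cases of Proposition~\ref{Prop_variation} read
\begin{equation}\label{m R}
\dot m=2\big(ib\pa_\zeta-j_{\bfs\beta}(\zeta)\big)P_\zeta,\qquad \dot R=-2\,P_\zeta\otimes P_\zeta .
\end{equation}
Differentiating the first factor of \eqref{N}, we get
\[
\frac d{dt}\Big|_{t=0}\E_tN(\ell)=\Big(2\big(ib\pa_\zeta-j_{\bfs\beta}(\zeta)\big)\ell(P_\zeta)-\ell(P_\zeta)^2\Big)\E N(\ell).
\]
On the other hand, Wick's formula gives
\[
\E J(\zeta)\,e^{\odot\ell(\Phi)}=\ell(P_\zeta),\qquad \E (J\odot J)(\zeta)\,e^{\odot\ell(\Phi)}=\ell(P_\zeta)^2 .
\]
So the derivative above is $2\,\E A_{\bfs\beta}(\zeta)N(\ell)$. This proves \eqref{Ward} for real $\zeta$.

Both sides of \eqref{Ward} are meromorphic in $\zeta\in\wh D$. For the right side this follows from \eqref{jets} and Subsection~\ref{Subsection_Loewner}. For the left side, $j_{\bfs\beta}$ is meromorphic, and $\ell(P_\zeta)$ is the rational function $2\ell(\pa_\zeta G_\H)$ plus a holomorphic function. Hence \eqref{Ward} holds throughout $\wh D$.
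\end{proof}

\subsection{Generalized Eguchi--Ooguri equation}

\begin{proof}[Proof of \eqref{contour}, \eqref{EO} and \eqref{residue}]
Let $F(\xi)=\E A_{\bfs\beta}(\xi)X$ for $\xi\in\wh D$. Odd reflection gives $\bar J(\xi)=-J(\bar\xi)$ within correlations, and $\overline{j_{\bfs\beta}(\xi)}=-j_{\bfs\beta}(\bar\xi)$. Therefore $\E\bar A_{\bfs\beta}(\xi)X=F(\bar\xi)$. It follows that $2\pi i\,\II_\zeta(X)$ is the integral of $v_\zeta(\xi)F(\xi)\,d\xi$ over clockwise loops around all the slits and their mirror images. In other words, $\II_\zeta(X)$ is the sum of the residues of this form in $\wh D$.

These residues can be read off from \eqref{Ward}. Inserting \eqref{jets} and $v_\xi(z)=2/(\xi-z)+\rho_\xi(z)$, we obtain
\begin{equation}\label{partial fractions}
F(\xi)=\sum_{x,n}\frac{n!\,C_{x,n}}{(\xi-x)^{n+1}}+\sum_k\frac{\pa_{q_k}\E X}{\xi-q_k}+H(\xi),
\end{equation}
where $H$ is holomorphic in $\wh D$ and $H(\infty)=0$. So the residue at $q_k$ is $v_\zeta(q_k)\pa_{q_k}\E X$, which proves \eqref{residue}. The residues at the points $x$ add up to $\sum C_{x,n}v_\zeta^{(n)}(x)=\wh\LL_{v_\zeta}\E X$. The residue at $\zeta$ is $-2F(\zeta)$. There is none at infinity, where $v_\zeta F=O(\xi^{-2})$. Summing the residues gives \eqref{contour}. Comparing \eqref{contour} with \eqref{Ward} and using \eqref{residue} gives \eqref{EO}.
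\end{proof}

This completes the proof of Theorem~\ref{Thm_Ward}.

\begin{rem}[Exponentials rooted at infinity]
The one-leg operator of \cite{ABK} has a node at $\infty$. It corresponds to a path that ends at $\infty$, with the logarithmic divergence of $\ell(m)$ dropped. The proof covers this case too. Indeed $\psi_t(z)=z+O(1/z)$, so $R_t$ and $m_t-m_0$ are harmonic at $\infty$ and the dropped term does not depend on $t$. The node adds nothing to \eqref{jets}, because the vector fields involved have a triple zero at $\infty$.
\end{rem}

\subsection{The mean without winding}

\begin{proof}[Proof of Proposition~\ref{Prop_defect}]
We repeat the two proofs above with the mean $\varphi^0_{\bfs\beta}$. Proposition~\ref{Prop_variation} now applies with $a=0$, while $m_t$ still contains the term $-2b\arg\psi_t'$. Thus, for real $\zeta$, the first formula of \eqref{m R} becomes
\[
\dot m=-2j_{\bfs\beta}(\zeta)P_\zeta-2b\im v_\zeta'=2\big(ib\pa_\zeta-j_{\bfs\beta}(\zeta)\big)P_\zeta-d_\zeta .
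\]
This adds $\ell(d_\zeta)\,\E N(\ell)=\mathcal D_\zeta N(\ell)$ to the right side of \eqref{Ward}. By \eqref{GH} the poles in \eqref{defect} cancel, so $d_\zeta(z)$ is holomorphic in $\zeta\in\wh D$, and it vanishes at $\zeta=\infty$. The new term is therefore absorbed by $H$ in \eqref{partial fractions}. Hence \eqref{contour} and \eqref{residue} are unchanged, and \eqref{EO} acquires the term $\mathcal D_\zeta X$.

If $b=0$ or $g=0$, then $d_\zeta=0$. Suppose that $b\ne0$ and $g\ge1$, and take $X=\Phi_{\bfs\beta}(z)$, so that $\mathcal D_\zeta X=d_\zeta(z)$. With $x=\re z$, formula \eqref{v ER} gives
\[
d_\zeta(z)=4ib\,\big(\pa_\zeta^2G(\zeta,z)+\pa_\zeta\pa_xG^{ER}(\zeta,z)\big).
\]
Let $\zeta=\sigma(s)$ tend to the tip $\sigma(0)$. The function $G(\sigma(s),z)$ is positive above the real $s$-axis and vanishes on it, so its gradient at $s=0$ is nonzero by Hopf's lemma. Since $\pa_\zeta=\sigma'(s)^{-1}\pa_s$, the term $\pa_\zeta^2G$ has a pole of order exactly three in $s$. The function $\pa_xG^{ER}(\sigma(s),z)$ is harmonic at $s=0$, so the other term has at most a simple pole. Thus the holomorphic function $\zeta\mapsto d_\zeta(z)$ is not identically zero, and its zeros are isolated.
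\end{proof}

\end{document}
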